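\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Nilpotency degree in prime characteristic]{The nilradical of a solvable Lie algebra on two generators in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

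\begin{abstract}
Cagliero, Levstein and Szechtman computed, in characteristic $0$, the nilpotency degree $\ell$ of the nilradical of the Lie algebra generated by a sum of Jordan blocks of sizes $d_1,\dots,d_k$ and a block superdiagonal matrix. We prove that their theorem holds in characteristic $p$ if $p\ge k$ and $p\ge d_i+d_{i+1}-1$ for all $i$, and that neither bound can be lowered. With no restriction on $p$, we show that $\ell\ge (k-1)/2$ unless the sizes belong to an explicit self-similar family.

The same authors asked which degrees occur in characteristic $p$ for the canonical superdiagonal matrix. We answer this for $k\ge 2\ell+2$: they are the alternating sums of decreasing powers of $p$ that end in $\pm1$. The bound $2\ell+2$ is optimal for every $p$. We also give the full answer when $k$ is $2p^s$ or $2p^s+1$.
\end{abstract}

\maketitle

\section{Introduction}

A module is uniserial when it has exactly one composition series. In characteristic $0$, and under suitable hypotheses on the derivation $x$, the uniserial modules of $\langle x\rangle\ltimes\mathfrak a$ were classified by P.~Casati, A.~Previtali and F.~Szechtman \cite{CPS} for $\mathfrak a$ abelian, by L.~Cagliero, L.~Guti\'errez and F.~Szechtman \cite{CGS} for $\mathfrak a$ free $2$-step nilpotent, and by L.~Cagliero, F.~Levstein and F.~Szechtman \cite{CLS} for $\mathfrak a$ free nilpotent of any class. In prime characteristic, \cite{CS} treats a diagonalizable derivation of an abelian Lie algebra. The classification in \cite{CLS} rests on the nilpotency degree of a certain matrix Lie algebra, and here we study that degree over an arbitrary field $\F$.

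\medskip

The data are
\begin{itemize}
\item a sequence $\vec d=(d_1,\dots,d_k)$ of $k\ge2$ positive integers, with sum $d$;
\item a sequence $S=(S(1),\dots,S(k-1))$, where $S(i)$ is a $d_i\times d_{i+1}$ matrix whose lower left entry $S(i)_{d_i,1}$ is not zero.
\end{itemize}
Write $J^r(\alpha)$ for the upper triangular Jordan block of size $r$ and eigenvalue $\alpha$. Let $D=J^{d_1}(0)\oplus\dots\oplus J^{d_k}(0)$, and let $E(S)\in\gl(d)$ have $S(i)$ as its $(i,i+1)$ block and zeros elsewhere. Let $\n(S)$ be the Lie algebra generated by the matrices $(\ad D)^jE(S)$, $j\ge0$. For $\lambda\ne0$ it is the nilradical of the solvable Lie algebra generated by $\bigoplus_iJ^{d_i}(\alpha-(i-1)\lambda)$ and $E(S)$. We denote its nilpotency degree by $\ell(S)$, and we put
\[
\rho=\max\{d_i+d_{i+1}-1:1\le i<k\}.
\]
The \emph{canonical} sequence $C$ has all lower left entries equal to $1$ and all other entries equal to $0$.

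The main theorem of \cite{CLS} (Theorem 3.17 there) says that in characteristic $0$ we have $\ell(S)=k-1$, unless $\vec d=(1,\dots,1)$ or $\vec d$ and $S$ have a certain symmetry, which lowers the degree to $k-2$. Its authors show by examples that this is false in characteristic $p$. They ask \cite[Question 3.19]{CLS} for the triples $(p,k,\ell)$ such that $\ell(C)=\ell$ for some $\vec d$ of length $k$. We call such a pair $(k,\ell)$ \emph{realizable} in characteristic $p$. Our results are the following.

\begin{itemize}
\item The theorem of \cite{CLS} holds, for every $S$, whenever $p\ge\max\{k,\rho\}$ (Theorem \ref{thm.large}). For every prime $p$ it fails at $(k,\rho)=(p+1,2)$ and at $(k,\rho)=(3,p+1)$.
\item For every $p$ we list all $\vec d$ with $k\ge2\ell(C)+2$ (Theorem \ref{thm.ruler}). Any other $\vec d$ satisfies $\ell(S)\ge(k-1)/2$ for all $S$. A pair with $k\ge2\ell+2$ is realizable if and only if $\ell$ belongs to
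\begin{equation}\label{eq.alt}
\Alt_p=\{p^{s_1}-p^{s_2}+p^{s_3}-\dots\pm p^{s_r}:\ r\ge1,\ s_1>s_2>\dots>s_r=0\}.
\end{equation}
For instance, $\Alt_2$ is the set of odd positive integers, and $\Alt_3$ begins with $1,2,7,8,19,20,25,26$.
\item If $q$ is a power of $p$ with $1\le q\le\ell$, then $(k,\ell)$ is realizable for $\ell<k\le q\lfloor\ell/q\rfloor+q+1$ (Theorem \ref{thm.exist}). It follows that the bound $2\ell+2$ above is optimal, and that the question has a complete answer for $k=2q$ and $k=2q+1$ (Corollary \ref{cor.complete}).
\end{itemize}
We do not settle every pair with $k\le2\ell+1$. What remains is described in \S\ref{sec.questions}.

\medskip

Our starting point is to read $\vec d$ as a word in two letters. Then $\ell(C)$ is determined by the factors of this word that occur in some Lie polynomial. Describing the words that so occur is a problem of M.-P.~Sch\"utzenberger \cite[\S1.6.1]{Re}. It was solved in characteristic $0$ by G.~Duchamp and J.-Y.~Thibon \cite{DT}, and the case $S=C$ of the theorem of \cite{CLS} follows from their solution. I.~Michos \cite{Mi} gave a second proof, by expanding over the factors of a word, and our induction in \S\ref{subsec.C} is in the same spirit. Modulo an integer, he translated the problem into a divisibility condition, gave a sufficient binomial criterion, and settled the words $x^ayx^b$. We know of no explicit solution modulo $p$.

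In \S\ref{sec.large} we use truncated exponentials to carry the Duchamp--Thibon theorem to words without long runs. We then deal with an arbitrary $S$ through a linear independence statement for words close to a palindrome. In \S\ref{sec.any} we show that a small degree forces the word to be periodic and to arise from a constant word by repeated inflation. Inflation is the construction used by A.~Caranti, S.~Mattarei and M.~F.~Newman for graded Lie algebras of maximal class \cite{CMN,CN}, and Lemma \ref{lem.inflation} adapts it to our matrices. The proofs do not depend on the results just quoted.

\section{Preliminaries and notation}

The characteristic of $\F$ is denoted by $p$. In characteristic $0$, inequalities involving $p$ are to be read with $p=\infty$.

\subsection{Symmetry and normalized sequences}

The notions in this subsection come from \cite{CLS}. The $(i,j)$ entry of a matrix in $\gl(d)$ has \emph{diagonal-degree} $j-i$, and the $(i,j)$ block has \emph{block-degree} $j-i$. We say that $\vec d$ is \emph{odd-symmetric} if $d_i=d_{k+1-i}$ for all $i$ and both $k$ and $d_{(k+1)/2}$ are odd. The formula
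\[
\phi(A)_{i,j}=(-1)^{i-j+1}A_{d+1-j,\,d+1-i}
\]
defines an involutive automorphism of the Lie algebra $\gl(d)$. When $\vec d$ is odd-symmetric, $\phi$ preserves both gradings and fixes $D$ and $E(C)$.

\begin{definition}\label{def.normalized}
The sequence $S$ is \emph{normalized} if:
\begin{enumerate}
\item all its lower left entries are $1$;
\item for $1<i<k$, the last row of $S(i-1)$, read from left to right, equals the first column of $S(i)$, read from bottom to top;
\item the first column of $S(1)$ and the last row of $S(k-1)$ each have only one non-zero entry.
\end{enumerate}
\end{definition}

For $p\ne2$ there is no loss in assuming that $S$ is normalized. Indeed, (1) is achieved, for any $p$, by conjugating by a matrix with scalar diagonal blocks. Now regard the last row of $S(i-1)$ and the first column of $S(i)$, read as in (2), as elements $r_i,c_i$ of $\F[t]/(t^{d_i})$ with constant term $1$. Conjugation by $\bigoplus_i f_i(J^{d_i}(0))$, where $f_i(0)=1$, fixes $D$ and replaces $r_i,c_i$ by $r_i/f_i,\,c_if_i$. So we take $f_1=1/c_1$, $f_k=r_k$, and $f_i^2=r_i/c_i$ for $1<i<k$.

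\subsection{Words and Lie polynomials}

We use words in two letters $\sD,\sE$. The symbols $x,y$ always stand for these two letters in some order. A \emph{factor} of a word is a block of consecutive letters, and a \emph{run} is a maximal block of equal letters. We write $|u|$ for the length of $u$, $|u|_x$ for the number of occurrences of $x$, and $\tilde u$ for the reversal.

Let $\Lie=\bigoplus_m\Lie_m$ be the Lie subalgebra of $\F\langle\sD,\sE\rangle$ generated by the letters, graded by length. It is also bigraded by the degrees in $\sD$ and $\sE$. The coefficient of a word $u$ in a polynomial $P$ is denoted by $(P,u)$. This pairing and the reversal are extended linearly. The \emph{support} of $\Lie$ is
\[
\Sigma=\{u:(P,u)\ne0\text{ for some }P\in\Lie\}.
\]
Induction on brackets gives
\begin{equation}\label{eq.rev}
(P,\tilde u)=(-1)^{|u|-1}(P,u),\qquad P\in\Lie.
\end{equation}
This holds over $\mathbb Z$, so an \emph{even palindrome} (a palindrome of even length) is never in $\Sigma$. Neither is $x^n$ for $n\ge2$. Note that an even palindrome contains each letter an even number of times.

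A word $w=w_1\cdots w_n$ defines a representation $\pi_w$ of $\F\langle\sD,\sE\rangle$ on $\F^{n+1}$ by $\pi_w(x)=\sum_{w_i=x}e_{i,i+1}$, where the $e_{i,j}$ are the matrix units. Clearly
\begin{equation}\label{eq.entry}
\pi_w(P)_{i,j}=(P,w_i\cdots w_{j-1}),\qquad i<j.
\end{equation}
To $\vec d$ we attach the word
\[
w(\vec d)=\sD^{d_1-1}\,\sE\,\sD^{d_2-1}\,\sE\cdots\sE\,\sD^{d_k-1},
\]
whose representation sends $\sD$ to $D$ and $\sE$ to $E(C)$. Every word containing $\sE$ is of this form, and $w(\vec d)$ is an even palindrome exactly when $\vec d$ is odd-symmetric.

\begin{prop}\label{prop.dict}
The degree $\ell(C)$ is the largest value of $|u|_\sE$ over the factors $u\in\Sigma$ of $w(\vec d)$. Moreover, $\ell(C)\le\ell(S)\le k-1$ for every $S$.
\end{prop}

\begin{proof}
The elements $(\ad\sD)^j\sE$ generate, as a Lie algebra, an ideal complementary to $\F\sD$ in $\Lie$. Hence $\n(S)$ is graded by block-degree and generated in degree $1$, and its component of degree $j\ge1$ consists of the matrices $P(D,E(S))$ with $P\in\Lie$ of degree $j$ in $\sE$. Thus $\ell(S)$ is the degree of the last non-zero component. This gives the upper bound and, by \eqref{eq.entry}, the first claim.

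For the lower bound (cf.\ \cite[Proposition 2.6]{CLS}) assume condition (1) of Definition \ref{def.normalized}. If $P\in\Lie_m$, the part of $P(D,E(S))$ of diagonal-degree $m$ is then $P(D,E(C))$.
\end{proof}

\section{The nilpotency degree of $\n(S)$ in large characteristic}\label{sec.large}

\subsection{The canonical sequence}\label{subsec.C}

\begin{definition}
A word is \emph{small} if, for both choices of $x$, it has no factor $x^p$ and no factor $x^iyx^j$ with $i+j\ge p$. In characteristic $0$ every word is small.
\end{definition}

Factors of small words are small, and $w(\vec d)$ is small if $p\ge\max\{k,\rho\}$. For $r\ge0$ put
\[
\delta_x^r(P)=\sum_{\substack{i+j=r\\ 0\le i,j<p}}\frac{(-1)^j}{i!\,j!}\,x^iPx^j .
\]
For $r<p$ this is $(\ad x)^rP/r!$. The next lemma lets us use it for larger $r$ as well.

\begin{lemma}\label{lem.exp}
If $P\in\Lie$, then some element of $\Lie$ has the same coefficient as $\delta_x^r(P)$ at every small word.
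\end{lemma}

\begin{proof}
We may assume that $p$ is a prime. The words that are not small span an ideal of $\F\langle\sD,\sE\rangle$. Let $A$ be the quotient and $L$ the image of $\Lie$ in $A$. Since $x^p=0$ in $A$, the element $g(t)=\sum_{i<p}t^ix^i/i!$ of $A[t]$ has inverse $g(-t)$. Conjugation by $g(t)$ fixes $x$. Since $x^iyx^j=0$ for $i+j\ge p$, it sends $y$ to $\sum_{r<p}t^r(\ad x)^ry/r!$, which lies in $L[t]$. So it maps $L$ into $L[t]$. The coefficient of $t^r$ in $g(t)Pg(-t)$ is $\delta_x^r(P)$.
\end{proof}

Let $u=x^avx^b$ be small, where $v$ begins and ends with $y$ and $a+b\ge1$. Directly from the definition, $(\delta_x^r(P),u)=0$ for $r>a+b$, and
\begin{align}
(\delta_x^{a+b}(P),u)&=\frac{(-1)^b}{a!\,b!}\,(P,v),\label{eq.peel0}\\
(\delta_x^{a+b-1}(P),u)&=\frac{(-1)^b}{a!\,b!}\,\big(a\,(P,xv)-b\,(P,vx)\big).\label{eq.peel1}
\end{align}
We need one more formula. Every word of $(\ad x)^iy$ has length $i+1$ and contains $y$. Hence, if $u$ is any word ending in $x^{i+1}$,
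\begin{equation}\label{eq.strip}
\big([(\ad x)^iy,P],u\big)=
\begin{cases}
(P,u'),&\text{if }u=x^iyu';\\
0,&\text{if $u$ begins with }x^{i+1}.
\end{cases}
\end{equation}

In characteristic $0$ the following is the two-letter case of the theorem of \cite{DT}.

\begin{prop}\label{prop.DT}
A small word containing both letters lies in $\Sigma$ if and only if it is not an even palindrome.
\end{prop}

\begin{proof}
Let $u\notin\Sigma$ be small and contain both letters. We show by induction on $|u|$ that it is an even palindrome. Write $u=x^avx^b$, with $a\ge1$ and $v$ beginning and ending with $y$. By Lemma \ref{lem.exp} and \eqref{eq.peel0}, $v\notin\Sigma$. Thus $|v|\ge2$ and, by induction, $v$ is a power of $y$ or an even palindrome.

Suppose $a\ne b$. After reversing $u$ if necessary, we have $0\le a<b$. Write $u=x^ayu'$. By \eqref{eq.strip}, $u'\notin\Sigma$. As $u'$ contains both letters, it is an even palindrome, and so it begins with $x$. Then $v$ is not a power of $y$, so $v$ is an even palindrome too. This is impossible, because $|v|_y=|u'|_y+1$.

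Therefore $a=b$ and $u$ is a palindrome. If $|u|$ is odd, then $v=y^c$ with $c\ge3$ odd, and $p>2$ because $u$ is small. The polynomial $P=(\ad y)^cx$ has $(P,xv)=-1$ and $(P,vx)=1$. So the right side of \eqref{eq.peel1} is $\pm2a/(a!)^2\ne0$, contradicting $u\notin\Sigma$.
\end{proof}

\begin{theorem}\label{thm.C}
Suppose that $w(\vec d)$ is small and $\vec d\ne(1,\dots,1)$. If $\vec d$ is odd-symmetric and $d_1=1$, then $\ell(C)=k-2$. Otherwise $\ell(S)=k-1$ for every $S$.
\end{theorem}

\begin{proof}
We apply Propositions \ref{prop.dict} and \ref{prop.DT} to $w=w(\vec d)$. If $\vec d$ is not odd-symmetric, then $w\in\Sigma$. If it is, then $w\notin\Sigma$, while deleting the first letter of $w$ leaves a word $u$ of odd length containing both letters, so that $u\in\Sigma$. For $d_1>1$ we have $|u|_\sE=k-1$. For $d_1=1$ we have $|u|_\sE=k-2$, and $w$ is the only factor with $k-1$ letters $\sE$.
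\end{proof}

No bound on $k$ is required here. For example, if all $d_i\ge2$ and $p\ge\rho$, then $\ell(S)=k-1$ for every $k$ and $S$.

\subsection{An arbitrary sequence}

For $s\ge1$, an \emph{$s$-contraction} of a word $w$ is a word obtained by replacing one factor $\sD^i\sE\sD^j$ of $w$, with $i+j=s$, by $\sE$.

\begin{prop}\label{prop.indep}
Let $w$ be a small even palindrome with $0<|w|_\sE<p$. Let $\Xi$ be a linear combination of $s$-contractions of $w$ such that $\tilde\Xi=(-1)^{s+1}\Xi$. If $(P,\Xi)=0$ for all $P\in\Lie$, then $\Xi=0$.
\end{prop}

\begin{proof}
We have $p>2$, and all contractions of $w$ are small. Their length has the parity of $s$. So, by \eqref{eq.rev}, if $u\ne\tilde u$ has coefficient $\gamma$ in $\Xi$, then $u$ and $\tilde u$ together contribute $2\gamma(P,u)$ to $(P,\Xi)$. By Lemma \ref{lem.exp}, both this remark and the hypothesis apply to $\delta^r_x(P)$ in place of $P$. We use induction on $|w|$. A power of $\sE$ has no contractions, so there are two cases.

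\smallskip
\textsc{Case 1.} $w=\sD^bv\sD^b$, where $b\ge1$ and $v$ begins and ends with $\sE$.

As $|v|_\sE\ge2$, no contraction shortens both outer runs. Suppose that some word of $\Xi$ has a shortened outer run. By symmetry, $\Xi$ contains a word $u=\sD^i\sE u'$ with $i<b$ and coefficient $\gamma\ne0$. Choose $i$ minimal. The contraction $u$ is determined by $i$. Hence every word of $\Xi$ other than $u$ and $\tilde u$ begins and ends with $\sD^{i+1}$, and \eqref{eq.strip} gives
\[
0=\big([(\ad\sD)^i\sE,P],\Xi\big)=2\gamma\,(P,u'),\qquad P\in\Lie.
\]
But $u'$ contains $\sD$ and $|u'|_\sE$ is odd, so $u'\in\Sigma$ by Proposition \ref{prop.DT}. This contradiction shows that $\Xi=\sD^b\,\Xi'\,\sD^b$, where $\Xi'$ is a combination of $s$-contractions of $v$. By \eqref{eq.peel0}, $\Xi'$ satisfies the hypotheses for $v$, so $\Xi'=0$.

\smallskip
\textsc{Case 2.} $w=\sE^cv\sE^c$, where $c\ge1$ and $v$ begins and ends with $\sD$.

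If $v=\sD^b$, the only possible contraction is the palindrome $\sE^c\sD^{b-s}\sE^c$. It can occur in $\Xi$ only for odd $s$, and then it lies in $\Sigma$ by Proposition \ref{prop.DT}. So $\Xi=0$.

Otherwise $|v|_\sE\ge2$, and no contraction affects both outer runs of $v$. At most one $s$-contraction erases the whole first run of $v$. It has the form $u=\sE^{a}v'\sE^c$, where $a>c$ and $v'$ begins and ends with $\sD$. Suppose that $u$ occurs in $\Xi$. All contractions other than $u$ and $\tilde u$ have both outer runs equal to $\sE^c$. Therefore
\[
(\delta_\sE^r(P),u)=0\qquad\text{for all $r>2c$ and $P\in\Lie$}.
\]
Taking $r=a+c$, we get $v'\notin\Sigma$ from \eqref{eq.peel0}. So $v'$ is a power of $\sD$ or an even palindrome. In both cases $v'$ is a palindrome and $|v'|_\sE$ is even. Then $a+c$ is even, so $a\ge c+2$ and we may also take $r=a+c-1$. By \eqref{eq.peel1} and \eqref{eq.rev}, $(a\pm c)(P,\sE v')=0$ for all $P\in\Lie$, with a fixed sign. This is absurd, since $0<a\pm c<p$ and $\sE v'\in\Sigma$ by Proposition \ref{prop.DT}.

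Thus $\Xi=\sE^c\,\Xi'\,\sE^c$, and the words of $\Xi'$ begin and end with $\sD$. They are $s$-contractions of $v$, since each run of $\sD$ in $v$ is adjacent to a letter $\sE$ of $v$. Again \eqref{eq.peel0} and induction give $\Xi'=0$.
\end{proof}

We arrive at our first main result. Its characteristic $0$ case is \cite[Theorem 3.17]{CLS}.

\begin{theorem}\label{thm.large}
Let $\F$ have characteristic $0$ or characteristic $p\ge\max\{k,\rho\}$, and let $S$ be normalized. Then $\ell(S)=k-1$, apart from the following two cases.
\begin{enumerate}
\item If $\vec d=(1,\dots,1)$, then $\ell(S)=1$.
\item If $\vec d\ne(1,\dots,1)$ is odd-symmetric, $d_1=d_k=1$ and $\phi(E(S))=E(S)$, then $\ell(S)=k-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we have $D=0$, and the claim is clear. By Theorem \ref{thm.C} we may therefore assume that $\vec d\ne(1,\dots,1)$ is odd-symmetric with $d_1=d_k=1$. Then $p\ge k\ge3$. Put $E=E(S)$ and $w=w(\vec d)$. We have $\ell(S)\ge\ell(C)=k-2$, with equality if and only if
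\begin{equation}\label{eq.corner}
P(D,E)_{1,d}=0\qquad\text{for all }P\in\Lie.
\end{equation}
As $d$ is odd, every matrix fixed by $\phi$ has $(1,d)$ entry zero. So $\phi(E)=E$ implies \eqref{eq.corner}.

Conversely, assume \eqref{eq.corner} and write $E=E_++E_-$ with $\phi(E_\pm)=\pm E_\pm$, as in \cite{CLS}. Suppose $E_-\ne0$, and let $N$ be its non-zero part of lowest diagonal-degree $s+1$. The part of $E$ of diagonal-degree $1$ is $E(C)$, which is fixed by $\phi$, so $s\ge1$. Define
\[
\Xi=\sum_iN_{i,i+s+1}\;w_1\cdots w_{i-1}\,\sE\,w_{i+s+1}\cdots w_{d-1}.
\]
Since $N$ has block-degree $1$, this is a combination of $s$-contractions of $w$. The equation $\phi(N)=-N$ gives $\tilde\Xi=(-1)^{s+1}\Xi$.

Take $P\in\Lie_{d-1-s}$ and expand $P(D,E_++E_-)_{1,d}$. The terms without $E_-$ add up to $P(D,E_+)_{1,d}=0$. Counting diagonal-degrees, a term involving $E_-$ contributes only through one factor $N$, with all its other factors replaced by $D$ or $E(C)$. Hence $(P,\Xi)=P(D,E)_{1,d}=0$, and Proposition \ref{prop.indep} gives $\Xi=0$.

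On the other hand, two different factors $\sD^i\sE\sD^j$ produce the same contraction only if they are the factors $\sE\sD^s$ and $\sD^s\sE$ at the two ends of one run of $\sD$. The two corresponding entries of $E$ are equal, by condition (2) of Definition \ref{def.normalized}. The same is then true for $\phi(E)$, and so for $N$. Thus each non-zero entry of $N$, or its double, is a coefficient of $\Xi$. So $\Xi\ne0$, a contradiction.
\end{proof}

\begin{remark}
Neither bound on $p$ can be lowered. The sequence $(1,2,1,\dots,1)$ of length $k=p+1$ has $\rho=2$ and $\ell(C)=p-1$. The sequence $(2,p,1)$ has $\rho=p+1$ and $\ell(C)=1$. Both values follow from Propositions \ref{prop.period} and \ref{prop.ruler}(1) below. In both examples $\ell(C)=k-2$, although $\vec d$ is not odd-symmetric.
\end{remark}

\section{The nilpotency degree in any prime characteristic}\label{sec.any}

From now on $p$ is a prime. For a non-empty word $w$, let $m(w)$ be the largest length of a factor of $w$ that lies in $\Sigma$.

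For a power $Q$ of $p$, let $\OO_Q$ be the divided power algebra. It has basis $t^{(0)}=1,t^{(1)},\dots,t^{(Q-1)}$, product $t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$ (which is $0$ if $i+j\ge Q$), and a derivation $\partial$ with $\partial(t^{(i)})=t^{(i-1)}$ for $i\ge1$. We put $\tau=t^{(Q-1)}$ and $\psi'=\partial(\psi)$. Elements of $\OO_Q$ are identified with multiplication operators, so that $\partial\psi=\psi\partial+\psi'$ as operators. In the given basis, $\partial$ is $J^Q(0)$ and $\tau$ is the canonical $Q\times Q$ block.

\subsection{Periodicity and inflation}

\begin{prop}\label{prop.period}
Let $m=m(w)$ and $T=\pi_w(\sD+\sE)$. Then $\pi_w(\Lie_m)=\F T^m$. All factors of $w$ of length $m$ lie in $\Sigma$ and have the same bidegree, and $w_i=w_{i+m}$ whenever both are defined. If $w=w(\vec d)$, each of these factors contains $\sE$ exactly $\ell(C)$ times.
\end{prop}

\begin{proof}
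By \eqref{eq.entry}, $\pi_w(\Lie_m)\ne0=\pi_w(\Lie_{m+1})$. So the elements of $\pi_w(\Lie_m)$ commute with the Jordan block $T$. They have diagonal-degree $m$, hence they are multiples of $T^m$. Choose a bihomogeneous $P\in\Lie_m$ with $\pi_w(P)=T^m$. Every factor of length $m$ has coefficient $1$ in $P$, and therefore has the bidegree of $P$. Comparing consecutive factors gives $w_i=w_{i+m}$. Any factor in $\Sigma$ is contained in one of length $m$, so the last claim follows from Proposition \ref{prop.dict}.
\end{proof}

\begin{lemma}\label{lem.inflation}
Let $u$ be a word in which $y$ occurs, and occurs only at positions in one residue class modulo $p$. Let $\bar u$ be the word formed by all the letters of $u$ at positions in that class. Then $u\in\Sigma$ if and only if $\bar u\in\Sigma$ and $|u|\le p|\bar u|$.
\end{lemma}

\begin{proof}
Let $\bar u=z_1\cdots z_n$. Then $u=x^az_1x^{p-1}z_2\cdots x^{p-1}z_nx^b$ with $0\le a,b<p$, and $|u|\le pn$ means $a+b\le p-1$. Let $W$ be the same word with $a$ and $b$ replaced by $p-1$. Identify the space of $\pi_W$ with $\F^{n+1}\otimes\OO_p$, and put $\bar X=\pi_{\bar u}(x)$, $\bar Y=\pi_{\bar u}(y)$. Then
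\[
X:=\pi_W(x)=1\otimes\partial+\bar X\otimes\tau,\qquad Y:=\pi_W(y)=\bar Y\otimes\tau.
\]
For any matrix $Z$ and $i\ge1$ we have
\begin{align*}
[X,Z\otimes t^{(i)}]&=Z\otimes t^{(i-1)},& [Y,Z\otimes t^{(i)}]&=0,\\
[X,Z\otimes1]&=[\bar X,Z]\otimes\tau,& [Y,Z\otimes1]&=[\bar Y,Z]\otimes\tau.
\end{align*}
Let $I$ be the ideal of $\Lie$ generated by $y$, so that $\Lie=\F x\oplus I$. These formulas show that $\pi_W(I)=\pi_{\bar u}(I)\otimes\OO_p$. Under \eqref{eq.entry}, the entry of $\pi_{\bar u}(P)\otimes\psi$ that corresponds to the factor $u$ of $W$ is $(P,\bar u)$ times the coefficient of $t^{(p-1-a)}$ in $\psi\,t^{(b)}$. It is non-zero for some $P\in I$ and $\psi\in\OO_p$ exactly when $\bar u\in\Sigma$ and $b\le p-1-a$.
\end{proof}

\subsection{Which sequences have small nilpotency degree?}

\begin{definition}
Let $s\ge0$ and let $c_0,\dots,c_s$ be letters, with $c_{s-1}\ne c_s$ if $s\ge1$. The associated \emph{ruler word} of level $s$ is the doubly infinite word whose $i$th letter is $c_j$, where $p^j=\gcd(i,p^s)$. It has period $p^s$. Its \emph{weight} is the number of letters $\sE$ among any $p^s$ consecutive letters.
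\end{definition}

For example, $(c_0,c_1)=(\sD,\sE)$ gives weight $1$ and the sequences $\vec d=(p,\dots,p)$ of \cite[Remark 3.18]{CLS}. The choice $(c_0,c_1)=(\sE,\sD)$ gives weight $p-1$.

\begin{prop}\label{prop.ruler}
Let $w$ be a non-empty word.
\begin{enumerate}
\item If $w$ is a factor of a ruler word of level $s$ and $|w|\ge p^s$, then $m(w)=p^s$.
\item If $|w|\ge2m(w)-1$, then $m(w)=p^s$ for some $s$, and $w$ is a factor of a ruler word of level $s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show by induction on $s$ that the factors of length $p^s$ lie in $\Sigma$ and the longer ones do not. This is clear for $s=0$. For $s\ge1$, a factor $u$ with $|u|\ge p^s$ contains both letters. Lemma \ref{lem.inflation} applies with $x=c_0$, and $\bar u$ is a factor of the ruler word of $(c_1,\dots,c_s)$. If $|u|=p^s$, then $|\bar u|=p^{s-1}$ and so $u\in\Sigma$. If $u\in\Sigma$, then $|u|\le p|\bar u|\le p^s$.

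(2) Put $n=|w|$ and use induction on $m=m(w)$. If $m=1$, then $w$ is constant by Proposition \ref{prop.period}. Let $m\ge2$. Since $\Lie_m=[\sD,\Lie_{m-1}]+[\sE,\Lie_{m-1}]$, that proposition provides a letter $x$ and a bihomogeneous $R\in\Lie_{m-1}$ with $\pi_w([x,R])=T^m$. No factor of $w$ has the bidegree of $[y,R]$, so $\pi_w([y,R])=0$.

\smallskip
\noindent\textsl{Step 1.} $p$ divides $m$.

As $n\ge2m-1$ and $w$ has period $m$, the factors of length $m$ starting at positions $1,\dots,m$ are the $m$ cyclic rotations of one word. Their coefficients in $xR$ and in $Rx$ have the same sum. Each of them has coefficient $1$ in $[x,R]$, so $m=0$ in $\F$.

\smallskip
\noindent\textsl{Step 2.} The letter $y$ occurs in $w$, and its positions are congruent modulo $p$.

It occurs because a word in $\Sigma$ of length $m\ge2$ contains both letters. Put $f_i=(R,w_i\cdots w_{i+m-2})$. Let $\chi_i=1$ if $w_i=y$, and $\chi_i=0$ otherwise. The $(i,i+m)$ entries of $[T,\pi_w(R)]=T^m$ and $\pi_w([y,R])=0$ give
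\[
f_{i+1}-f_i=1,\qquad \chi_if_{i+1}=\chi_{i+m-1}f_i,\qquad 1\le i\le n-m+1.
\]
So $f_i=i-\gamma$ for some $\gamma\in\F$, and $\chi_i$, $\chi_{i+m-1}$ are not both $1$. Let $w_j=y$. If $j\le n-m+1$, we get $f_{j+1}=0$. Otherwise $j\ge m$, and we get $f_{j-m+1}=0$. By Step 1, in both cases $j=\gamma-1$ in $\F$.

\smallskip
\noindent\textsl{Step 3.} Conclusion.

Form $\bar w$ as in Lemma \ref{lem.inflation}. That lemma, applied to a factor of length $m$, gives $m(\bar w)\ge m/p$. Suppose $\bar w$ had a factor $\bar u\in\Sigma$ with $|\bar u|>m/p$. Then $\bar u$ contains $y$, and the factor of $w$ running from its first letter to its last lies in $\Sigma$ and has length $p(|\bar u|-1)+1>m$. This is impossible, so $m(\bar w)=m/p$.

Moreover $|\bar w|\ge\lfloor n/p\rfloor\ge2m/p-1$. By induction $m/p=p^{s-1}$, and $\bar w$ is a factor of the ruler word of some $(c_1,\dots,c_s)$. If $s=1$, then $c_1=y$. Hence $w$ is a factor of the ruler word of $(x,c_1,\dots,c_s)$.
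\end{proof}

This yields our second main result. The set $\Alt_p$ was defined in \eqref{eq.alt}.

\begin{theorem}\label{thm.ruler}
Let $\F$ have characteristic $p>0$, and let $\ell\ge1$.
\begin{enumerate}
\item Suppose $k\ge2\ell+2$. Then $\ell(C)=\ell$ if and only if $w(\vec d)$ is a factor of a ruler word of weight $\ell$.
\item If $w(\vec d)$ is not a factor of a ruler word, then $\ell(S)\ge(k-1)/2$ for every $S$.
\item If $\ell\in\Alt_p$, then $(k,\ell)$ is realizable for all $k>\ell$. If $\ell\notin\Alt_p$, then $(k,\ell)$ is not realizable for any $k\ge2\ell+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w=w(\vec d)$ and $m=m(w)$, and suppose $\ell(C)=\ell$. By Proposition \ref{prop.period}, any $m$ consecutive letters include $\ell$ letters $\sE$. So $k-1\ge2\ell+1$ forces $|w|>2m$. By Proposition \ref{prop.ruler}(2), $w$ is then a factor of a ruler word of level $s$ with $p^s=m$, whose weight is $\ell$. Conversely, if $w$ is a factor of length at least $p^s$ of a ruler word of level $s$ and weight $\ell$, then $\ell(C)=\ell$ by Propositions \ref{prop.ruler}(1) and \ref{prop.period}. The condition on the length is automatic when $k-1>\ell$, and such factors exist for every $k>\ell$. This proves (1), and (2) follows from Proposition \ref{prop.dict}.

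For (3) it remains to find the positive weights. Put $\varepsilon_j=1$ if $c_{s-j}=\sE$ and $\varepsilon_j=0$ otherwise, with $\varepsilon_{s+1}=0$. The weight is
\[
\varepsilon_0+\sum_{j=1}^s\varepsilon_j(p^j-p^{j-1})=\sum_{j=0}^s(\varepsilon_j-\varepsilon_{j+1})\,p^j.
\]
Ruler words of positive weight correspond to the sequences with $\varepsilon_0\ne\varepsilon_1$. The non-zero differences $\varepsilon_j-\varepsilon_{j+1}$ alternate in sign, the highest one being $+1$, and every such pattern of signs arises. So the positive weights form the set $\Alt_p$.
\end{proof}

\subsection{Sequences of intermediate nilpotency degree}

Fix a power $q\ge1$ of $p$ and an integer $c\ge1$. Put $k=cq+q+1$ and $\mu=cq+1$, and write $\F^d=V_1\oplus\dots\oplus V_k$. In the next two proofs, $V_i$ is a divided power algebra $\OO$, with $D=\partial$, for all $i\ne\mu$. The remaining block is $V_\mu=M/\ker D^h$, where $D$ acts on $M$ as a single Jordan block.

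A linear map $\beta:V_{\mu+1}\to M$ gives a map into $V_\mu$ by projection. A linear map $\gamma:M\to V_{\mu-1}$ gives a map out of $V_\mu$, induced by $\gamma D^h$. This recipe commutes with $\ad D$ and turns canonical blocks into canonical blocks. We use it to describe matrices of block-degree $1$, keeping in mind that the composite through $V_\mu$ is $\gamma D^h\beta$. For $1\le i\le cq$ and $1\le j\le q$, we write $X_{[i,j]}\in\End\OO$ for the $(\mu-i,\mu+j)$ block of $X$.

\begin{prop}\label{prop.famI}
Let $1\le r\le q$ and $h=1+p+\dots+p^{r-1}$. Let $d_\mu=p^r-h$, and $d_i=p^r$ for $i\ne\mu$. Then $\ell(C)=cq+r$.
\end{prop}

\begin{proof}
Take $M=\OO=\OO_{p^r}$. For $\psi\in\OO$, let $E_\psi$ have all superdiagonal blocks equal to $\psi$. Then $E(C)=E_\tau$ and $[D,E_\psi]=E_{\psi'}$. So the $E_\psi$ form the component of degree $1$ of $\n(C)$.

The operator $\Delta=\partial^h$ is the product of the $r$ derivations $\partial_i=\partial^{p^i}$, $0\le i<r$. The maps $\kappa_\psi:A\mapsto[A,\psi]$ are derivations of $\End\OO$. They commute with each other and with left multiplication by elements of $\OO$. By the Leibniz rule, any $r+1$ of them annihilate $\Delta$, and $\kappa_{\psi_0}\cdots\kappa_{\psi_{r-1}}\Delta$ is the permanent of the matrix $(\partial_i(\psi_j))$. For $\psi_j=t^{(p^j)}$ this matrix is unitriangular, so
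\begin{equation}\label{eq.perm}
\kappa_{\psi_0}\cdots\kappa_{\psi_{r-1}}\Delta=1.
\end{equation}

The only block of $[E_\psi,E_\chi]$ that can be non-zero is
\[
[E_\psi,E_\chi]_{[1,1]}=\psi\Delta\chi-\chi\Delta\psi=\psi\,\kappa_\chi(\Delta)-\chi\,\kappa_\psi(\Delta),
\]
and it is annihilated by any $r$ of the maps $\kappa$. Encode a matrix $X$ supported on the blocks $[i,j]$ by
\[
\sum_{i,j}X_{[i,j]}\,\xi^{i-1}\eta^{j-1}\in(\End\OO)[\xi,\eta]/(\xi^{cq},\eta^q).
\]
Then $\ad E_\psi$ becomes $X\mapsto\xi\psi X-\eta X\psi=(\xi-\eta)\psi X-\eta\,\kappa_\psi(X)$. Since $(\xi-\eta)^{cq}=(\xi^q-\eta^q)^c=0$, any $cq+r-1$ such maps annihilate $[E_\psi,E_\chi]$. Hence $\ell(C)\le cq+r$.

Finally, start from $[E_1,E_{\psi_0}]$, apply $\ad E_1$ a total of $cq-1$ times, and then apply $\ad E_{\psi_1},\dots,\ad E_{\psi_{r-1}}$. By \eqref{eq.perm} the result is $(\xi-\eta)^{cq-1}(-\eta)^{r-1}$. This is a non-zero element of degree $cq+r$.
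\end{proof}

The degree $cq$ needs a longer middle block. Patterns with a length $2p-1$ among lengths $p$ also occur as constituent lengths of the Albert--Frank--Shalev algebras, see \cite{CN}.

\begin{prop}\label{prop.famII}
Let $d_1=d_k=1$, $d_\mu=2p-1$, and $d_i=p$ for all other $i$. Then $\ell(C)=cq$.
\end{prop}

\begin{proof}
The word $\sE^{cq}\sD$ occurs in $(\ad\sE)^{cq}\sD$. By Lemma \ref{lem.inflation}, the factor $(\sE\sD^{p-1})^{cq}\sD$ of $w(\vec d)$ lies in $\Sigma$. So $\ell(C)\ge cq$.

For the upper bound we first take $d_1=d_k=p$. Let $\OO=\OO_p$, $h=1$ and $M=\OO\oplus\OO$, with $D$ acting on $M$ as $\left(\begin{smallmatrix}\partial&\tau\\0&\partial\end{smallmatrix}\right)$. Define $E_\psi$ and $F_\psi$ by their superdiagonal blocks:
\[
\begin{array}{c|ccc}
&M\to V_{\mu-1}&V_{\mu+1}\to M&\text{all others}\\ \hline
E_\psi&(\psi,0)&(0,\psi)^{T}&\psi\\
F_\psi&(0,-\psi)&(\psi,0)^{T}&0
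\end{array}
\]
Then $E(C)=E_\tau$, $[D,E_\psi]=E_{\psi'}+F_{\tau\psi}$ and $[D,F_\psi]=F_{\psi'}$. So the component of degree $1$ of $\n(C)$ lies in the span of these matrices. The $[1,1]$ blocks of $E_\psi E_\chi$, $E_\psi F_\chi$, $F_\psi E_\chi$ and $F_\psi F_\chi$ are, respectively,
\[
\tau\psi\chi,\qquad\psi\partial\chi,\qquad-\psi\partial\chi,\qquad0.
\]

Consider a bracket of $cq+1$ of these matrices, with parameters $\psi_0,\dots,\psi_{cq}$, and put $\Psi=\psi_0\cdots\psi_{cq}$. The blocks of block-degree $cq+1$ are the blocks $[cq+1-j,j]$, $1\le j\le q$. In these blocks, a product with two or more factors $F$ vanishes, and a product with no factor $F$ equals $\tau\Psi$ in whatever order it is taken. So only brackets with exactly one $F$ can be non-zero. They are spanned by the elements $X=\ad E_{\psi_1}\cdots\ad E_{\psi_{cq}}(F_{\psi_0})$. For $J\subseteq\{0,\dots,cq\}$ let $\psi_J=\prod_{a\in J}\psi_a$. Sorting the terms of $X$ by the set $J$ of factors to the right of $V_\mu$, we find
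\begin{align*}
(-1)^{j-1}X_{[cq+1-j,j]}&=\sum_{|J|=j}\psi_{J^c}\,\partial\,\psi_J
=\binom{cq+1}{j}\Psi\partial+\binom{cq}{j-1}\Psi'\\
&=\binom{cq}{j-1}\,\partial\Psi+\binom{cq}{j}\,\Psi\partial.
\end{align*}
Now $\binom{cq}{a}=0$ in $\F$ unless $q$ divides $a$. So the first summand survives only for $j=1$, that is, in the first block row, and the last row of $\partial\Psi$ is zero. The second survives only for $j=q$, that is, in the last block column, and the first column of $\Psi\partial$ is zero.

Returning to $d_1=d_k=1$ amounts, by \eqref{eq.entry}, to deleting the first $p-1$ and the last $p-1$ rows and columns. This removes all non-zero entries of $X$, so $\ell(C)\le cq$.
\end{proof}

\begin{theorem}\label{thm.exist}
Let $q$ be a power of $p$ with $1\le q\le\ell$. Then $(k,\ell)$ is realizable in characteristic $p$ whenever $\ell<k\le q\lfloor\ell/q\rfloor+q+1$.
\end{theorem}

\begin{proof}
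Write $\ell=cq+r$ with $0\le r<q$. Propositions \ref{prop.famI} and \ref{prop.famII} give a sequence $\vec d$ of length $cq+q+1$ with $\ell(C)=\ell$. Take a factor $u\in\Sigma$ of $w(\vec d)$ with $|u|_\sE=\ell$, and extend it to a factor with $k-1$ letters $\sE$. By Proposition \ref{prop.dict}, the corresponding sequence realizes $(k,\ell)$.
\end{proof}

\begin{cor}\label{cor.complete}
Let $q$ be a power of $p$.
\begin{enumerate}
\item The pair $(k,k-2)$ is realizable for every $k\ge3$.
\item If $q>1$, then $(k,q)$ is realizable if and only if $q<k\le2q+1$. In particular, $2\ell+2$ cannot be replaced by $2\ell+1$ in Theorem \ref{thm.ruler}.
\item Let $k=2q$ or $k=2q+1$, and $1\le\ell<k$. Then $(k,\ell)$ is realizable if and only if $\ell\ge q$ or $\ell\in\Alt_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{thm.exist} for the power $p^0$. Parts (2) and (3) follow from Theorems \ref{thm.exist} and \ref{thm.ruler}(3), since no element of $\Alt_p$ is divisible by $p$.
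\end{proof}

\section{Questions}\label{sec.questions}

Let $\ell\notin\Alt_p$, and let $q$ be the largest power of $p$ not exceeding $\ell$. By the proof of Theorem \ref{thm.exist}, the values of $k$ for which $(k,\ell)$ is realizable form an interval starting at $\ell+1$. Its last element $K_p(\ell)$ satisfies
\[
q\lfloor\ell/q\rfloor+q+1\le K_p(\ell)\le2\ell+1.
\]
The two bounds agree when $\ell=q$. Finding $K_p(\ell)$ in the other cases is all that remains of \cite[Question 3.19]{CLS}, and we have not done this. The lower bound is not always exact. For $p=2$ and $\vec d=(1,1,1,2,2,2,2,1,1,1)$, Lemma \ref{lem.inflation} with $\bar w=\sE\sD^4\sE$ gives $m(w(\vec d))=10$ and $\ell(C)=6$, so that $K_2(6)\ge10$.

A first case to decide is that of few blocks of arbitrary sizes. If $k\le p$, must $\ell(C)$ be one of $1$, $k-2$ and $k-1$? By Theorem \ref{thm.large} this is so when also $\rho\le p$.

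\end{document}
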